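\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Cov{\operatorname{Cov}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cU{\mathcal U}
\newcommand\cF{\mathcal F}
\newcommand\one{\mathbf 1}

\begin{document}

\title[A short proof for the first critical probability]
{A short proof for the first critical probability in randomly oriented $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orient the edges of $G(n,p)$ at random, where $p=2c/n$ and $c<1$, and fix
three vertices $a,s,b$. Alm, Janson and Linusson determined the covariance of
the events $\{a\to s\}$ and $\{s\to b\}$ up to an error $O(n^{-4})$, and
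deduced that it changes sign at $c\approx0.1808$. We give a short proof of
their theorem, including the uniform error term $O(c^4n^{-4})$. In place of
an enumeration of overlapping paths, we condition on the set of vertices that
$a$ can reach without using $s$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

In the random oriented graph $\vec G(n,p)$, each pair $\{u,v\}$ of the $n$
vertices carries the arc $uv$ with probability $p/2$, the arc $vu$ with
probability $p/2$, and otherwise no arc. Different pairs are independent. We
write $u\to v$ if there is a directed path from $u$ to $v$, possibly of length
zero. Fix distinct vertices $a,s,b$, and put $A:=\{a\to s\}$ and
$B:=\{s\to b\}$.

The sign of $\Cov(A,B):=\P(A\cap B)-\P(A)\P(B)$ was studied for $p=1$ by Alm
and Linusson \cite{AL}. For fixed $p$ and large $n$, Alm, Janson and Linusson
\cite{AJL11} found it to be negative when $0<p<\frac12$ and positive when
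$p>\frac12$. They conjectured two further sign changes, or \emph{critical
probabilities}, both of order $1/n$, and they located the first of these in
\cite{AJL14}. The purpose of this note is to give a simpler proof of that
result. The statement below consists of \cite[Theorem~1.1]{AJL14} together
with the uniform error bound asserted immediately after it.

\begin{theorem}[Alm, Janson and Linusson]\label{T:main}
Let $0<c'<1$ and $p=2c/n$. Uniformly for $n\ge3$ and $0\le c\le c'$,
\begin{equation}\label{main}
\Cov(A,B)=\bigl(1-(2-c)(1-c)^3\bigr)\frac{c^3}{(1-c)^5}\cdot\frac1{n^3}
+O\Bigl(\frac{c^4}{n^4}\Bigr).
\end{equation}
Let $c_1\approx0.180827$ be the unique root of $(2-c)(1-c)^3=1$ in $[0,1]$.
For fixed $c$ and all large $n$, we have $\Cov(A,B)<0$ if $0<c<c_1$, and
$\Cov(A,B)>0$ if $c_1<c<1$.
\end{theorem}

The only earlier proof we know is the one in \cite{AJL14}. It replaces the
indicators of $A$ and $B$ by numbers of paths of length at most $\log^2n$. Two
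types of pairs of paths give the main term. Most of the work goes into the
error, which requires a case analysis of the ways in which two, three or four
paths can overlap. The proof here counts no paths and needs no cut-off. The
only outside tools are the Chernoff and Bonferroni inequalities.

\begin{remark}
We split the set of vertices reachable from $a$ by deleting one vertex. This
device was used by Linusson \cite[proof of Lemma~2.1]{L} to reprove a result
of McDiarmid (see \cite{M}), which in our setting says that the reachable set
has the law of the component of $a$ in $G(n,p/2)$. It also appears in the
exact recursions of \cite{AJL11}. The two moments of the component size that
we need are known, see Janson and Luczak \cite{JL} and R\'ath \cite{R}; we
rederive them in a few lines. Our contribution is to show that the same
splitting reduces the covariance to these two moments.
\end{remark}

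Here is the plan. Let $U$ be the set of vertices that $a$ reaches without
using $s$. Then $A$ says that some arc goes from $U$ to $s$. There are two
possibilities for $b$.

\begin{description}
\item[Case 1, $b\notin U$]
A path from $s$ to $b$ must avoid $U$. Thus $B$ has to occur in a smaller
random graph, and the contribution to the covariance is negative.

\item[Case 2, $b\in U$]
A path from $s$ to $b$ must enter $U$. Thus $A\cap B$ asks for one arc out of
$U$ and one arc into $U$, and we count the choices for these two arcs.
\end{description}

Both contributions are $O(n^{-3})$, so only their leading terms are needed.
They are computed in Section~\ref{S:pf} from four lemmas, which are proved in
Section~\ref{S:Lemmas}. As in \cite{AJL14}, the assumption $c<1$ is essential
to the method, and the conjectured second critical probability near $7.5/n$ is
not addressed.

\section{Proof of Theorem \ref{T:main}}\label{S:pf}

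Put
\[
q:=\frac p2=\frac cn,\qquad \mu:=\frac1{1-c}.
\]
Implied constants are non-random and depend only on $c'$ and on fixed
exponents. We write $\E[X;H]$ for $\E[X\one_H]$.

For $1\le m\le n$, let $G_m:=\vec G(m,p)$, with the same $p$ for every $m$. We
assume that $G_m$ contains those of the vertices $a,s,b$ that are being
discussed. We use $\P_m$ and $\E_m$ for $G_m$, and omit the index when $m=n$.
The \emph{out-cluster} of a vertex $v$ is $R_v:=\{w:v\to w\}$. For $m\ge2$,
let $\pi_m:=\P_m(a\to s)$, and define
\begin{align*}
U&:=\text{the out-cluster of $a$ in $G_m-s$}, & K&:=|U|,\\
W&:=\text{the out-cluster of $s$ in $G_m-U$}, & L&:=|W|.
\end{align*}
Every arc leaving $U$ ends at $s$, and every arc leaving $W$ ends in $U$.
Hence $A$ occurs exactly when there is an arc from $U$ to $s$, and
\begin{equation}\label{split}
R_a=\begin{cases}U\cup W&\text{on }A,\\ U&\text{otherwise,}\end{cases}
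\qquad\qquad W\subseteq R_s\subseteq U\cup W.
\end{equation}

Let $\cU$ be the $\sigma$-field generated by $U$ and the subgraph induced on
$U$, and let $\cF$ be generated by $\cU$ and $G_m-U$. The event $U=U_0$ says
that $a$ reaches all of $U_0$ inside $U_0$, and that no arc goes from $U_0$ to
a vertex outside $U_0\cup\{s\}$. Since the vertex pairs are independent, this
gives two facts.
\begin{itemize}
\item Given $\cU$, the graph $G_m-U$ is a copy of $G_{m-K}$.
\item Given $\cF$, the pairs $\{u,w\}$ with $u\in U$ and $w\notin U$ are
independent. If $w=s$, the pair has its original law. If $w\ne s$, it carries
the arc $wu$ with probability $q/(1-q)$, and otherwise no arc.
\end{itemize}
In particular,
\begin{equation}\label{theta}
\P_m(A\mid\cF)=\theta:=1-(1-q)^K=qK+O(q^2K^2),\qquad 0\le\theta\le qK.
\end{equation}

Now take $m=n$. We split $\Cov(A,B)=\E[\one_A(\one_B-\pi_n)]$ as
$\Sigma_1+\Sigma_2$, where $\Sigma_1$ is the contribution of the event
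$b\notin U$ and $\Sigma_2$ is that of $b\in U$.

\medskip\noindent
\emph{Case 1: $b\notin U$.}
By \eqref{split}, $B$ now occurs exactly when $b\in W$, which has probability
$\pi_{n-K}$ given $\cU$. Using \eqref{theta}, Lemma~\ref{L:pi} and then
Lemma~\ref{L:mom}, we get
\begin{equation}\label{S1}
\begin{split}
\Sigma_1&=\E[\theta(\pi_{n-K}-\pi_n);\,b\notin U]\\
&=-q^3\mu^2\,\E[K^2;\,b\notin U]+O(q^4\,\E K^3)
=-q^3\mu^5+O(q^4).
\end{split}
\end{equation}

\noindent
\emph{Case 2: $b\in U$.}
Define
\begin{equation}\label{TJ}
T:=\{v: a\to v\to b\text{ in }G_n-s\},\qquad J:=|T\setminus\{a\}|.
\end{equation}
No path in $G_n-s$ leaves $U$, so $T$ is a $\cU$-measurable subset of $U$. We
have $|T|=J+1$ in the present case, whereas $J=0$ when $b\notin U$.

The event $B$ now occurs exactly when there is an arc from $W$ to $T$. Such an
arc clearly gives $s\to b$. Conversely, a self-avoiding path from $s$ to $b$
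stays in $W$ until it first enters $U$. It does not return to $s$, so it
enters $U$ at a vertex of $T$. Lemma~\ref{L:two} therefore gives
\[
\P(A\cap B\mid\cF)=q^2(J+1)(KL-1)+O(q^3K^4L^2).
\]
By Lemma~\ref{L:mom}, $\E(L\mid\cU)=\mu+O(qK)$ and $\E(L^2\mid\cU)=O(1)$. By
\eqref{theta} and Lemma~\ref{L:pi}, $\theta\pi_n=q^2\mu K+O(q^3K^2)$. Thus, on
the event $b\in U$,
\[
\E\bigl(\one_A(\one_B-\pi_n)\mid\cU\bigr)=q^2(\mu KJ-J-1)+O(q^3K^4).
\]
This event has probability $\pi_{n-1}$, and $\E[K^4;\,b\in U]=O(q)$ by
Lemma~\ref{L:mom}. Hence, by Lemmas \ref{L:pi} and~\ref{L:J},
\begin{equation}\label{S2}
\Sigma_2=q^2\bigl(\mu\,\E[KJ]-\E J-\pi_{n-1}\bigr)+O(q^4)
=q^3(2\mu^5-\mu^2-\mu)+O(q^4).
\end{equation}

\medskip
Adding \eqref{S1} and \eqref{S2}, we find $\Cov(A,B)=q^3h(c)+O(q^4)$, where
\[
h(c):=\mu^5-\mu^2-\mu=\frac{1-(2-c)(1-c)^3}{(1-c)^5}.
\]
This proves \eqref{main}. Finally, $h(0)=-1$, $h(c)\to\infty$ as $c\uparrow1$,
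and $h'(c)=\mu^2(5\mu^4-2\mu-1)\ge2$. So $h$ has a unique zero $c_1$ in
$[0,1)$. Moreover, there is a constant $C=C(c')$ such that $\Cov(A,B)$ has the
sign of $c-c_1$ whenever $0<c\le c'$ and $|c-c_1|>C/n$.
\qed

\section{Lemmas}\label{S:Lemmas}

We keep the notation of Section~\ref{S:pf}, and use only the facts established
there before Case~1. Throughout, $2\le m\le n$, with $m\ge3$ when $a$, $s$ and
$b$ all appear. We also put
\[
N:=|R_a|,\qquad d_m:=n-m+1,\qquad (\mu_0,\mu_1,\mu_2):=(1,\mu,\mu^3).
\]

\begin{lemma}\label{L:two}
Let $S$ be a $\cU$-measurable subset of $U$, and let $D_S$ be the event that
there is an arc from $W$ to $S$. Then
\[
\P_m(A\cap D_S\mid\cF)=q^2|S|(KL-1)+O(q^3K^4L^2).
\]
\end{lemma}

\begin{proof}
Condition on $\cF$. The event $A\cap D_S$ is the union, over
$(u,w,v)\in U\times W\times S$, of the events that both arcs $us$ and $wv$ are
present. The $|S|$ events with $w=s$ and $u=v$ are impossible, since the two
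arcs are opposite. Each of the other $|S|(KL-1)$ events involves two different
vertex pairs, and has probability $q^2+O(q^3)$. Any two of the events together
require at least three distinct arcs, so their intersection has probability
$O(q^3)$. There are at most $K^2L$ events, and the Bonferroni inequalities give
the result.
\end{proof}

\begin{lemma}\label{L:mom}
For fixed integers $i,j\ge0$,
\begin{equation}\label{bounds}
\E_m(L^j\mid\cU)=O(1),\qquad \E_m[K^iL^j]=O(1),\qquad
\E_m[K^j;\,b\in U]=O(q).
\end{equation}
For $i,j\in\{0,1,2\}$,
\begin{equation}\label{moments}
\E_m(L^j\mid\cU)=\mu_j+O(qd_mK),\qquad \E_m[K^iL^j]=\mu_i\mu_j+O(qd_m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_j(m):=\E_mN^j$, with $\nu_j(1)=1$. Then
\begin{equation}\label{KL}
\E_mK^j=\nu_j(m-1),\qquad \E_m(L^j\mid\cU)=\nu_j(m-K).
\end{equation}
We first bound $N$ by the standard exploration, cf.\ \cite{K}. At each step,
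take a vertex that has been reached but not processed, and test the arcs from
it to all vertices not yet reached. No pair is tested twice, so the tests
succeed independently with probability $q$. If $N>k$, then the first $k$ steps
yield at least $k$ successes in at most $nk$ tests. By the Chernoff bound,
\[
\P_m(N>k)\le\P\bigl(\Bin(nk,q)\ge k\bigr)\le\bigl(c'e^{1-c'}\bigr)^k.
\]
Since $c'e^{1-c'}<1$, we have $\nu_j(m)=O(1)$, and \eqref{KL} gives the first
two bounds in \eqref{bounds}. Next, by \eqref{split} and \eqref{theta},
\begin{equation}\label{NA}
\E_m[N^j;\,A]=\E_m[\theta(K+L)^j]=O(q).
\end{equation}
The third bound is \eqref{NA} for the graph $G_m-s$, with $b$ in the role of
$s$.

Outside $A$ we have $N=K$, so \eqref{KL} and \eqref{NA} also show that
$\nu_j(m)-\nu_j(m-1)=O(q)$. Writing $\nu_j:=\nu_j(n)$, we get
$\nu_j(n-k)=\nu_j+O(qk)$ for $0\le k<n$. By \eqref{KL}, it follows that
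\eqref{moments} holds with $\nu_i,\nu_j$ in place of $\mu_i,\mu_j$.

It remains to show that $\nu_j=\mu_j+O(q)$ for $j=1,2$. By symmetry among the
vertices other than $a$, and then by \eqref{NA} and \eqref{theta},
\[
\nu_{j+1}-\nu_j=\E[N^j(N-1)]=(n-1)\,\E[N^j;\,A]=c\,\E[K(K+L)^j]+O(q).
\]
For $j=0$ and $j=1$ this reads
\[
\nu_1-1=c\nu_1+O(q),\qquad \nu_2-\nu_1=c(\nu_2+\nu_1^2)+O(q).
\]
Hence $\nu_1=\mu+O(q)$ and $\nu_2=\mu(\mu+c\mu^2)+O(q)=\mu^3+O(q)$.
\end{proof}

\begin{lemma}\label{L:pi}
We have $\pi_m=q\mu+O(q^2d_m)$. Moreover, for $1\le k\le n-2$,
\[
\pi_n-\pi_{n-k}=q^2\mu^2k+O(q^3k^2).
\]
\end{lemma}

\begin{proof}
Since $\pi_m=\E_m\theta$, the first claim follows from \eqref{theta} and
Lemma~\ref{L:mom}. For $m\ge3$, we have $\pi_m=\P_m(b\in R_a)$ and
$\pi_{m-1}=\P_m(b\in U)$. Thus, by \eqref{split}, \eqref{theta}, the first
claim and Lemma~\ref{L:mom},
\begin{align*}
\pi_m-\pi_{m-1}&=\P_m(A,\ b\in W)=\E_m[\theta\pi_{m-K};\,b\notin U]\\
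&=q^2\mu\,\E_m[K;\,b\notin U]+O(q^3d_m\,\E_mK^2)=q^2\mu^2+O(q^3d_m).
\end{align*}
Now sum over $n-k<m\le n$.
\end{proof}

\begin{lemma}\label{L:J}
The variable $J$ in \eqref{TJ} satisfies $\E J=q\mu^2+O(q^2)$ and
$\E[KJ]=2q\mu^4+O(q^2)$.
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$. Both $K$ and $J$ are functions of $G_n-s$, which is a copy
of $G_{n-1}$. Interchanging the labels $v$ and $b$ in each term, we obtain
\[
\E[K^jJ]=\sum_{v\ne a}\E_{n-1}[N^j;\,a\to v\to b]
=\sum_{v\ne a}\E_{n-1}[N^j;\,a\to b\to v],
\]
where the sums include $v=b$. In the last sum, rename $b$ as $s$, and let
$U,W,K,L$ under $\E_{n-1}$ refer to the splitting of this smaller graph. By
\eqref{split}, the sum equals
\[
\E_{n-1}\bigl[(K+L)^j\,|R_s\setminus\{a\}|;\,A\bigr].
\]
We have $R_s=W$ unless $D_U$ occurs, so
$L\le|R_s\setminus\{a\}|\le L+K\one_{D_U}$. By Lemma~\ref{L:two} and
\eqref{bounds}, replacing $|R_s\setminus\{a\}|$ by $L$ therefore causes an
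error $O(q^2)$. Together with \eqref{theta}, this gives
\[
\E[K^jJ]=q\,\E_{n-1}[KL(K+L)^j]+O(q^2).
\]
By \eqref{moments}, the last expectation is $\mu^2+O(q)$ for $j=0$, and
$2\mu^4+O(q)$ for $j=1$.
\end{proof}

\end{document}
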